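# A short proof of exponential mixing of all orders for Hénon–Sibony maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vergamini and Wu proved that the equilibrium measure $\mu$ of a Hénon–Sibony map is exponentially mixing of all orders for d.s.h. observables, and that these observables satisfy the central limit theorem. We give a short proof of both results for all Hénon–Sibony maps. It rests on one inequality, which compares $\mu$ placed on the diagonal with $\mu\otimes\mu$ and follows from Stokes' formula. No equidistribution theorem and no earlier mixing result is used.

## 1. Introduction

Let $f$ be a *Hénon–Sibony map*: a polynomial automorphism of $\mathbb C^k$ such that the indeterminacy sets $I_+,I_-\subset\mathbb P^k$ of $f,f^{-1}$ are non-empty and disjoint. The degrees $d_\pm\ge2$ of $f^{\pm1}$ satisfy $d_+^p=d_-^q$ for integers $p,q\geq1$ with $p+q=k$. Let $\mu$ be the equilibrium measure, and put
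$$\lambda:=d_+^{-p/k}=d_-^{-q/k}<1.$$

A function $\varphi$ on $\mathbb P^k$ is *d.s.h.* if, outside a pluripolar set, it is a difference of two quasi-plurisubharmonic functions. Its norm is
$$\|\varphi\|_{\rm DSH}=\Big|\int\varphi\,\omega^k\Big|+\inf\|R^\pm\|.$$
Here $\omega$ is the Fubini–Study form, and the infimum is over positive closed currents $R^\pm$ with $dd^c\varphi=R^+-R^-$.

**Theorem A.** *Let $\kappa\ge1$, let $\varphi_0,\dots,\varphi_\kappa$ be d.s.h., and let $0=n_0\le\dots\le n_\kappa$ be integers. Put $n=\min_j(n_{j+1}-n_j)$. Then*
$$\Big|\int\prod_{j=0}^\kappa\varphi_j\circ f^{n_j}\,d\mu-\prod_{j=0}^\kappa\int\varphi_j\,d\mu\Big|\le C_\kappa(1+n)^{\kappa+1}\lambda^n\prod_{j=0}^\kappa\|\varphi_j\|_{\rm DSH},$$
*where $C_\kappa$ depends only on $f$ and $\kappa$. In particular, $\mu$ is exponentially mixing of all orders with any rate $\theta\in(\lambda,1)$, independent of $\kappa$.*

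**Theorem B.** *Let $\varphi$ be d.s.h. and put $S_n=\sum_{j=0}^{n-1}(\varphi\circ f^j-\int\varphi\,d\mu)$. Then $\sigma^2=\lim\frac1n\int S_n^2\,d\mu$ exists, and $S_n/\sqrt n\to\mathcal N(0,\sigma^2)$ in law.*

### Previous results

Dinh [Di] proved exponential mixing for two Hölder observables when $k=2p$. Vigny [Vi] treated all $p$, and generic birational maps, using super-potentials. Wu [Wu] treated two plurisubharmonic (psh) observables. Bianchi and Dinh [BD] proved exponential mixing of all orders and the central limit theorem for Hölder observables. De Thélin and Vigny [DV] extended this to generic birational maps and to a class of bounded d.s.h. observables.

Theorems A and B are due to Vergamini and Wu [VW1]. They write the proof for $k=2p$, where $\lambda=d_+^{-1/2}$ and their bound is the one above. For $k\ne2p$ they indicate an adaptation following [Vi]. Their later paper [VW2] treats compact Kähler manifolds using super-potentials.

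### What is new

The new contribution is the proof, and in particular Proposition 4.

The proof in [VW1], like that in [BD], regards $(f,f^{-1})$ as a Hénon–Sibony map of $\mathbb C^{2k}$ and applies Dinh's quantitative equidistribution estimate for currents [Di, Proposition 2.1]. That estimate depends on solving the $dd^c$-equation in higher bidegree with control of size and sign. To apply it, [VW1] needs trapping neighbourhoods, a norm on currents, cohomological mass estimates and a special extension of the observables. The induction starts from the main theorem of [Wu]. The central limit theorem then requires reworking the cumulant method of Björklund and Gorodnik [BG].

None of this is needed here. Proposition 4 involves no iteration and is proved by comparing explicit continuous psh functions. The dynamics then enters only through the functional equations of the Green functions and the invariance of $\mu$. All pairs $(k,p)$ are treated at once, and Theorem B follows from a direct computation with characteristic functions.

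Several ideas are borrowed. Comparing the diagonal with the product through a one-sided estimate is due to Dinh [Di]. Splitting time in the ratio $p:q$ is from [Vi]. The quadratic correction in Section 4 and the truncation in Section 5 follow [Wu, VW1]. Lemma 2 is a classical integration by parts, as in Demailly's Lelong–Jensen formula [De, Chapter III]. Lemma 3(b) is a version of Błocki's product formula [Bł], and Section 6 uses Bernstein's blocks. All these steps are proved below.

## 2. Background

We normalize $dd^c=\frac i\pi\partial\bar\partial$. The letter $C$ denotes constants depending only on $f$.

Let $G^\pm=\lim d_\pm^{-n}\log^+|f^{\pm n}|$ be the Green functions, and put $K_\pm=\{G^\pm=0\}$ and $K=K_+\cap K_-$. We use four standard facts. For the first three see [Si] and [DS, §8].

**(H1)** The functions $G^\pm\ge0$ are psh and locally Hölder continuous on $\mathbb C^k$. They satisfy $G^+\circ f=d_+G^+$ and $G^-\circ f^{-1}=d_-G^-$.

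**(H2)** We have $\max(G^+,G^-)=\log^+|z|+O(1)$. The closure of $K_\pm$ in $\mathbb P^k$ is $K_\pm\cup I_\pm$.

**(H3)** The currents $(dd^cG^+)^p$ and $(dd^cG^-)^q$ are supported in $K_+$ and $K_-$ respectively. Their product is $\mu$, an invariant probability measure supported in $K$.

**(H4)** The measure $\mu$ is moderate, as is every compactly supported Monge–Ampère measure with Hölder potentials [DNS]. Thus there is $\tau\in(0,1]$ such that $\int e^{-\tau u}d\mu\le C$ for all quasi-psh $u$ on $\mathbb P^k$ with $dd^cu\ge-\omega$ and $\max u=0$. In particular, $\mu$ does not charge pluripolar sets.

As in [VW1], (H4) serves only to pass from bounded to unbounded observables.

We also use the Bedford–Taylor product for *continuous* psh functions [De, III.3]. If $u$ is such a function and $T$ is a positive closed current, then $dd^cu\wedge T:=dd^c(uT)$ is positive and closed. By definition, it is supported in $\operatorname{supp}T$, depends only on $u|_{\operatorname{supp}T}$, and is weakly continuous in $T$. Products $dd^cu_1\wedge\dots\wedge dd^cu_m$ are local, symmetric and multilinear. They are continuous under locally uniform convergence of the $u_j$.

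## 3. The diagonal and the product

On $\mathbb C^k\times\mathbb C^k$, with coordinates $(z,w)$, define
$$M=\max\big(G^-(z),G^+(w)\big),\qquad \ell_\delta=\log\max(|z-w|,\delta),\qquad \ell=\ell_1.$$
These are continuous psh functions. Put
$$X=K_+\times K_-,\qquad X_R=X\cap\{M\le R\},$$
so that $X_0=K\times K$. The current
$$T=(dd^cG^+(z))^p\wedge(dd^cG^-(w))^q$$
is supported in $X$. For $u$ continuous and psh on $\mathbb C^{2k}$, define a positive measure on $X$ by
$$\operatorname{MA}(u)=(dd^cu)^k\wedge T.$$

**Lemma 1.** *The sets $X_R$ are compact, and there is $c>0$ such that $|\ell-M|\le c$ on $X$.*

*Proof.* By (H2), $M=\log^+\max(|z|,|w|)+O(1)$ on $X$. This gives compactness and the bound $\ell\le M+O(1)$.

If $M-\ell$ were unbounded above on $X$, there would be $z_j\in K_+$ and $w_j\in K_-$ with $\max(|z_j|,|w_j|)\to\infty$ and $|z_j-w_j|=o(\max(|z_j|,|w_j|))$. Along a subsequence, $z_j$ and $w_j$ would converge to the same point at infinity. By (H2), that point would lie in $I_+\cap I_-=\varnothing$. ∎

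**Lemma 2.** *Let $u,v$ be continuous psh functions on $\mathbb C^{2k}$ and let $E\subset X$ be compact. Suppose that $u\le v$ on $X$ and $u=v$ on $X\setminus E$. Then*
$$\int_E\Phi\operatorname{MA}(u)\le\int_E\Phi\operatorname{MA}(v)$$
*for every smooth psh function $\Phi$ near $E$. In particular, taking $\Phi=\pm1$, the two measures give the same mass to $E$.*

*Proof.* We have $\operatorname{MA}(v)-\operatorname{MA}(u)=dd^c\Theta$, where
$$\Theta=(v-u)\sum_{j=0}^{k-1}(dd^cu)^j\wedge(dd^cv)^{k-1-j}\wedge T.$$
The current $\Theta$ is positive and supported in $E$. Hence $\langle dd^c\Theta,\Phi\rangle=\langle\Theta,dd^c\Phi\rangle\ge0$. ∎

**Lemma 3.** *(a) The measure $\operatorname{MA}(\ell_\delta)$ is supported in $X\cap\{|z-w|=\delta\}$. As $\delta\to0$, it converges weakly to the image of $\mu$ under $z\mapsto(z,z)$.*

*(b) $\operatorname{MA}(M)=\mu\otimes\mu$.*

*Proof.* (a) On $\mathbb C^k$, $(dd^c\log\max(|\zeta|,\delta))^k$ is the uniform probability measure on the sphere $|\zeta|=\delta$. So $(dd^c\ell_\delta)^k$ is the average over this sphere of the currents of integration on $\{z-w=\zeta\}$. It therefore converges to the current $[\Delta]$ of the diagonal. Since $G^\pm$ are continuous, $\operatorname{MA}(\ell_\delta)$ converges to
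$$(dd^cG^+(z))^p\wedge(dd^cG^-(w))^q\wedge[\Delta],$$
which is $\mu$ placed on the diagonal.

(b) Write $a=G^-(z)$ and $b=G^+(w)$, and put
$$\alpha=dd^ca,\quad\beta=dd^cb,\quad\gamma=dd^cM,\quad\gamma_\varepsilon=dd^c\max(a,b-\varepsilon).$$
We have $\gamma_\varepsilon=\alpha$ on $\{a>b-\varepsilon\}$ and $\gamma=\beta$ on $\{a<b\}$. These open sets cover $\mathbb C^{2k}$, so $(\gamma_\varepsilon^q-\alpha^q)\wedge(\gamma^p-\beta^p)=0$. Letting $\varepsilon\to0$ gives
$$\gamma^k=\alpha^q\wedge\gamma^p+\gamma^q\wedge\beta^p-\alpha^q\wedge\beta^p.$$
By (H3), $\alpha^q$ is supported in $\{a=0\}$, where $M=b$. Replacing one factor at a time, we get $\alpha^q\wedge\gamma^p=\alpha^q\wedge\beta^p$. Likewise $\gamma^q\wedge\beta^p=\alpha^q\wedge\beta^p$. Thus $\operatorname{MA}(M)=\alpha^q\wedge\beta^p\wedge T=\mu\otimes\mu$. ∎

**Proposition 4 (key inequality).** *Let $R>0$, and let $\Phi$ be psh on a neighbourhood of $X_R$, with $0\le\Phi\le1$. Then*
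$$\int\Phi(z,z)\,d\mu(z)\le\iint\Phi(z,w)\,d\mu(z)\,d\mu(w)+\frac CR.$$

*Proof.* We may assume $R\ge2c$, since otherwise the inequality holds with $C=2c$. By convolution, $\Phi$ is near $X_R$ a decreasing limit of smooth psh functions with values in $[0,1]$. So we may also assume that $\Phi$ is smooth.

Let $E=X\cap\{|z-w|\le1\}$. By Lemma 1, $E\subset X_c$. For $\delta<1$, apply Lemma 2 to $\ell_\delta\le\ell$ on $E$, and let $\delta\to0$. By Lemma 3(a),
$$\int\Phi(z,z)\,d\mu(z)\le\int_E\Phi\operatorname{MA}(\ell).\tag{1}$$

To compare $\ell$ with $M$, we glue both to a slightly steeper function. Put
$$\eta=\frac{5c}R,\qquad L=M+\eta(M-R),\qquad u=\max(\ell-c,L),\qquad v=\max(M,L).$$
These functions have three properties.

1. *On $X$ we have $L\le u\le v$, with equality outside $X_R$.* Indeed, $\ell-c\le M$ on $X$, and $M<L$ where $M>R$.
2. *Near $E$ we have $u=\ell-c$.* Indeed, on $E$ we have $M\le c\le R/2$, so $L\le c-\eta R/2<-c=\ell-c$.
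3. *Near $X_0$ we have $v=M$.* Indeed, $L<M$ where $M<R$.

By Lemma 3(b), $\operatorname{MA}(L)=(1+\eta)^k\mu\otimes\mu$. By property 1 and Lemma 2, $\operatorname{MA}(v)$ therefore has mass $(1+\eta)^k$ on $X_R$. By property 3, its restriction to $X_0$ is the probability measure $\mu\otimes\mu$. Using property 2, then Lemma 2, then $\Phi\le1$, we obtain
$$\int_E\Phi\operatorname{MA}(\ell)\le\int_{X_R}\Phi\operatorname{MA}(u)\le\int_{X_R}\Phi\operatorname{MA}(v)\le\int\Phi\,d(\mu\otimes\mu)+(1+\eta)^k-1.$$
Since $\eta\le5/2$, we have $(1+\eta)^k-1\le C/R$. Together with (1), this proves the proposition. ∎

## 4. Decoupling the past from the future

Fix an open ball $B\subset\mathbb C^k$ containing the compact set $\{\max(G^+,G^-)\le1\}$. For a function $h$ on a cube, let $\|h\|_{C^2}$ be the largest sup norm of its partial derivatives of order $0$, $1$ and $2$.

**Proposition 5.** *Let $g_1,\dots,g_r:B\to[-1,0]$ be psh and let $m_1\le\dots\le m_r$ be integers. Suppose that $m_{s+1}-m_s\ge n\ge0$ for some $1\le s<r$. Put*
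$$Y=(g_j\circ f^{m_j})_{j\le s},\qquad Z=(g_j\circ f^{m_j})_{j>s}.$$
*Then, for every $C^2$ function $h:[-1,0]^r\to\mathbb C$,*
$$\Big|\int h(Y,Z)\,d\mu-\iint h\big(Y(w),Z(z)\big)\,d\mu(z)\,d\mu(w)\Big|\le Cr^2\|h\|_{C^2}\,\lambda^n.$$

*Proof.* We may assume that $h$ is real and $\|h\|_{C^2}\le1$. By invariance of $\mu$, we may shift all the $m_j$ so that $m_s=-\lfloor pn/k\rfloor$. Then $m_{s+1}\ge qn/k$.

Put $R=\lambda^{-n}/d_+$ and let $(z,w)\in X_R$. By (H1), $G^-$ vanishes on the orbit of $w$ and $G^+$ vanishes on the orbit of $z$. Moreover,
$$G^+(f^{m_j}w)\le d_+^{1-pn/k}R=1\quad(j\le s),\qquad G^-(f^{m_j}z)\le d_-^{-qn/k}R\le1\quad(j>s).$$
So all these points lie in $B$. Hence every component of $(Y(w),Z(z))$ is psh on a neighbourhood of $X_R$.

Let $Q(x)=r\sum_j(x_j+2)^2$. On $[-1,0]^r$ we have $r^2\le Q\le4r^2$ and $\partial_jQ\ge2r$. The Hessian of $Q$ is $2r\,\mathrm{Id}$, while that of $h$ has operator norm at most $r$. Thus $Q+h$ and $Q-h$ are convex, increasing in each variable, and take values in $[0,5r^2]$.

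A convex increasing function of psh functions is psh. So Proposition 4 applies to both functions
$$\Phi_\pm(z,w)=\frac1{5r^2}(Q\pm h)\big(Y(w),Z(z)\big).$$
The term $Q(Y(w),Z(z))$ is a function of $w$ plus a function of $z$. It has the same integral on the diagonal as on the product, so it cancels. What remains is
$$\pm\Big(\int h(Y,Z)\,d\mu-\iint h\big(Y(w),Z(z)\big)\,d\mu(z)\,d\mu(w)\Big)\le\frac{5Cr^2}{R}.\qquad∎$$

## 5. Proof of Theorem A

**Reduction to psh functions.** Let $\|\varphi\|_{\rm DSH}\le1$. Write $dd^c\varphi=R^+-R^-$ with $R^\pm$ positive and closed, of equal mass at most $2$. After adding the same multiple of $\omega$ to both, we have $R^\pm=2(\omega+dd^cu^\pm)$ with $u^\pm$ quasi-psh and $\max u^\pm=0$.

Such functions form a bounded family in $L^1(\omega^k)$. Hence $\varphi=2(u^+-u^-+t)$ outside a pluripolar set, for a constant $t$ with $|t|\le C$. Put $\rho=\frac12\log(1+|z|^2)-C'$, with $C'$ depending only on $f$ and so large that $\rho+|t|\le0$ on $B$. Define
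$$g=\tau(u^++\rho+t),\qquad \tilde g=\tau(u^-+\rho),\qquad A=2/\tau.$$
Since $dd^c\rho=\omega$ on $\mathbb C^k$, (H4) gives
$$\varphi=A(g-\tilde g)\ \ \mu\text{-a.e.},\qquad g,\tilde g\le0\text{ are psh on }B,\qquad\int(e^{-g}+e^{-\tilde g})\,d\mu\le C.\tag{2}$$

**Truncation.** For $g$ as in (2) and $N\ge0$, let $g^{[N]}=\max(g,-N)$. Since $x^r\le r!\,e^x$ for $x\ge0$,
$$\int|g-g^{[N]}|^r\,d\mu\le r!\int e^{-g-N}d\mu\le C\,r!\,e^{-N}\qquad(r=1,2,\dots).\tag{3}$$
The case $N=0$ bounds $\|g\|_{L^r(\mu)}$, and hence also every $\|g^{[N]}\|_{L^r(\mu)}$. The same holds for $\tilde g$.

**Conclusion.** By multilinearity, it suffices to treat functions $g_0,\dots,g_\kappa$ as in (2). Put $r=\kappa+1$ and $N=1+rn\log(1/\lambda)$.

Apply Proposition 5 to the functions $g_j^{[N]}/N$, with $s=1$ and $h$ the product of the coordinates. This splits off the first factor. Doing so $\kappa$ times gives
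$$\Big|\int\prod_j g_j^{[N]}\circ f^{n_j}\,d\mu-\prod_j\int g_j^{[N]}\,d\mu\Big|\le C_\kappa N^{\kappa+1}\lambda^n.$$
Now replace $g_j^{[N]}$ by $g_j$, one index at a time. By Hölder's inequality, the invariance of $\mu$ and (3), each replacement changes the two terms by at most $C_\kappa e^{-N/r}\le C_\kappa\lambda^n$. This proves Theorem A. ∎

## 6. Proof of Theorem B

We may assume that $\int\varphi\,d\mu=0$ and $\|\varphi\|_{\rm DSH}\le1$. Write $\xi_j=\varphi\circ f^j$, and let $\mathbb E$ denote integration against $\mu$.

**Characteristic functions.** Let $I,J\subset\mathbb Z$ be finite non-empty sets with $\min J-\max I\ge l\ge1$. Let $U=\sum_{j\in I}t_j\xi_j$ and $V=\sum_{j\in J}t_j\xi_j$, where $t_j\in[-1,1]$. We claim that
$$\big|\mathbb Ee^{i(U+V)}-\mathbb Ee^{iU}\,\mathbb Ee^{iV}\big|\le C(|I|+|J|)^2(1+l)^2\lambda^l.\tag{4}$$

Take $N=1+l\log(1/\lambda)$, and replace $\varphi=A(g-\tilde g)$ by $A(g^{[N]}-\tilde g^{[N]})$. By (3) with $r=1$, this changes the left side of (4) by at most $C(|I|+|J|)\lambda^l$.

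Now apply Proposition 5, with the two functions $g^{[N]}/N$ and $\tilde g^{[N]}/N$ at each time $j\in I\cup J$, and with
$$h=\exp\Big(iAN\sum_jt_j(x_j-\tilde x_j)\Big).$$
There are $2(|I|+|J|)$ variables and $\|h\|_{C^2}\le(AN)^2$. This proves (4).

**Variance.** By Theorem A with $\kappa=1$, the series $\sigma^2:=\sum_{j\in\mathbb Z}\mathbb E(\xi_0\xi_j)$ converges absolutely. Expanding the squares gives
$$\frac1m\,\mathbb ES_m^2\to\sigma^2,\qquad \mathbb E\Big(\sum_{j\in J}\xi_j\Big)^2\le C|J|\quad\text{for every finite }J\subset\mathbb Z.\tag{5}$$

**Blocks.** Fix $t\in\mathbb R$. For large $n$, put
$$m=\lfloor n^{1/5}\rfloor,\qquad l=\lfloor n^{1/10}\rfloor,\qquad b=\lfloor n/(m+l)\rfloor.$$
In $\{0,\dots,n-1\}$, choose $b$ blocks of $m$ consecutive integers, separated by gaps of length $l$. Let $S_n'$ be the sum of the $\xi_j$ over these blocks. Since $bm/n\to1$, (5) shows that $(S_n-S_n')/\sqrt n\to0$ in $L^2(\mu)$.

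Applying (4) $b-1$ times and using the invariance of $\mu$, we get
$$\Big|\mathbb Ee^{itS_n'/\sqrt n}-\big(\mathbb Ee^{itS_m/\sqrt n}\big)^b\Big|\le Cn^3(1+l)^2\lambda^l\longrightarrow0.$$
By (2), (3) and Minkowski's inequality, $\mathbb E|S_m|^3\le Cm^3$. As $m^2=o(\sqrt n)$, Taylor's formula gives
$$\mathbb Ee^{itS_m/\sqrt n}=1-\frac{t^2\,\mathbb ES_m^2}{2n}+O\Big(\frac{m^3}{n^{3/2}}\Big)=1-\frac mn\Big(\frac{t^2\sigma^2}2+o(1)\Big).$$
The $b$-th power of this tends to $e^{-t^2\sigma^2/2}$. Hence $\mathbb Ee^{itS_n/\sqrt n}\to e^{-t^2\sigma^2/2}$. Lévy's continuity theorem proves Theorem B, including the case $\sigma=0$. ∎

**Remark.** Estimate (4) gives more than the central limit theorem. If $I\cup J$ consists of $\nu$ blocks of length at most $m$, then $|I|+|J|\le\nu m\le(1+m)^\nu$. So the right side of (4) is at most $C(1+m)^{2\nu}\lambda^{l/2}$, which is Gouëzel's condition (H). By [Go, Theorem 1.2], a centered stationary process that satisfies (H) and has moments of all orders satisfies the almost sure invariance principle with error $o(n^{1/4+\varepsilon})$ for every $\varepsilon>0$. This therefore holds for every centered d.s.h. observable.
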